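\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{Nonequilibrium dynamics and chains of collisions for infinitely many Brownian particles with Lennard-Jones type repulsion in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

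\begin{document}
\maketitle

\begin{abstract}
We consider infinitely many Brownian particles in $\RR^3$ with a pair potential that diverges like $r^{-s}$, $s>6$, at short distances. For potentials of finite range we prove strong existence and pathwise uniqueness, for all times, from every initial configuration whose interparticle distances decay more slowly than any power of the distance to the origin. For the untruncated Lennard-Jones potential we obtain weak existence from the same configurations. No smallness of the density or of the interaction is required. Fritz (1987) constructed such nonequilibrium dynamics for smooth potentials, whereas for singular potentials the known constructions start from configurations typical for a Gibbs measure. The proof controls the chains of compressed particles along which energy could arrive from infinity. A chain that is supported from the sides is too expensive, by Serre's determinant inequality, and a chain without such support buckles under the noise. An entropy estimate on path space removes the singular It\^o correction from the energy balance.
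\end{abstract}

\section{Introduction}

This article concerns the wellposedness of the infinite system
\begin{equation}\label{eq:sde}
X_i(t)=x_i-\frac12\int_0^t\sum_{j\ne i}\nabla V\big(X_i(u)-X_j(u)\big)\dd u+B_i(t),\qquad t\ge0,\quad i\in\NN .
\end{equation}
Here $x=\{x_i\}$ is a prescribed configuration of points in $\RR^3$, the $B_i$ are independent standard Brownian motions in $\RR^3$, and $V(y)=V(|y|)$ is a radial pair potential with a repulsive singularity at the origin. The main example is the Lennard-Jones potential $V(r)=A(r^{-12}-r^{-6})$, $A>0$, with or without a smooth cutoff at large distances.

The system \eqref{eq:sde} is the standard overdamped model of a fluid or a colloidal suspension. Questions about its behavior away from equilibrium, such as the melting of a perfect crystal or the expansion of a fluid that fills a half-space, involve initial data that are singular with respect to the equilibrium states. The first task is to show that the dynamics exists for such data.

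\subsection{Background}

Lang \cite{Lang} constructed the equilibrium dynamics for smooth superstable potentials of finite range. The nonequilibrium problem was studied by Fritz \cite{Fritz}, following one-dimensional work of Lippner and of Rost that is discussed there. He considered potentials of finite range and an explicit class of configurations with logarithmic energy fluctuations. For \emph{smooth} potentials he constructed the stochastic dynamics in dimensions $d\le4$. For \emph{singular} potentials his result requires both that the noise is absent and that $d\le2$. His method is a localized energy estimate, which goes back to the work of Fritz and Dobrushin \cite{FD} on planar Hamiltonian systems. In the Hamiltonian setting, dimension three was reached by Caglioti, Marchioro and Pulvirenti \cite{CMP}, for bounded potentials.

Singular potentials with noise have been treated by means of Dirichlet forms \cite{Osada,Yoshida,AKR}. Osada and Tanemura \cite{OT} obtained strong solutions, and pathwise uniqueness within a class defined by additional conditions, for a family of interactions that includes the Lennard-Jones potential in $\RR^3$. These results hold for almost every, or quasi-every, starting point with respect to an equilibrium measure. They do not decide whether a given configuration, a lattice for instance, is admissible. Hard cores were treated in equilibrium by Tanemura \cite{Tan}.

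On the line, the order of the particles gives access to explicit initial data. Banerjee, Budhiraja and Rudzis \cite{BBR} studied Brownian particles interacting through asymmetric collision local times. They reduced pathwise uniqueness to the finiteness of the \emph{chains of collisions} that reach a tagged particle. They excluded long chains by summing the equations along a chain and comparing the result with what the initial spacing and the noise can supply. Chains of collisions also enter the recent construction of the dynamical bead model, in equilibrium, by Cannizzaro, Giles and Toninelli \cite{CGT}.

\subsection{Goals and challenges}

To our knowledge, the case left out in \cite{Fritz}, a singular potential in the presence of noise, has remained open in the physical dimension. Our goal is to settle it for the singularities of Lennard-Jones type. There are two separate obstructions. Let $r_i$ be the distance from particle $i$ to its nearest neighbor, so that the energy in a ball of radius $R$ is comparable to $\sum r_i^{-s}$. One would like to keep this quantity of order about $R^d$.

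The first obstruction is the \emph{energy flux}. After the dissipation is used, the flux into the ball is of order $R^{-2}\sum r_i^{-2s}$. Since a single $r_i^{-s}$ could be as large as $R^d$, the energy controls the flux only if $d\le2$. Physically, a line of strongly compressed particles acts as a rigid rod and transmits work over a long distance almost instantly.

The second obstruction is the \emph{It\^o correction}. It is of order $\sum r_i^{-s-2}$, which is superlinear in the energy in every dimension. The usual Gronwall argument therefore cannot give a bound for all times.

\subsection{Our contributions}

We assume a singularity $r^{-s}$ with $s>6$. The initial configurations form an explicit class $\cX$, which contains every configuration whose interparticle distances are bounded below. Theorem \ref{thm:strong} gives global strong existence and pathwise uniqueness from every $x\in\cX$ when $V$ has finite range. The solution stays in $\cX$ and is the limit of the finite systems. Theorem \ref{thm:weak} gives weak existence from every $x\in\cX$ for potentials with an algebraic tail, including the untruncated Lennard-Jones potential. Both follow from Theorem \ref{thm:apriori}, a lower bound on interparticle distances that is uniform in the number of particles.

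\subsection{Proof techniques}

We follow the principle of \cite{BBR}: an influence from infinity must travel along a long chain of collisions, so one should show that the system cannot sustain such a chain. The monotonicity and last-passage percolation estimates of \cite{BBR} are one-dimensional, and we replace them with other tools.

Section \ref{sec:chains} shows that long chains are harmless if their collisions are not too violent. This step is an iteration in the style of Lanford \cite{Lanford} and \cite{Lang,Fritz}. The main work is to exclude violent collisions. We divide the strongly compressed particles into two types. A particle is \emph{braced} if its close neighbors span all three directions, and \emph{flat} otherwise.

Forces telescope along chains, in the sense that the divergence of the stress tensor consists only of the net forces on the particles. Serre's determinant inequality \cite{Serre1,Serre2} then shows that braced particles are few (Section \ref{sec:ptwise}). Serre has applied this inequality to Newtonian hard spheres in \cite{Serre3}. At a flat particle the Hessian of the energy has a negative direction. The noise then makes the chain buckle, as in the classical escape from an unstable equilibrium \cite{Kifer}, and this dissipates energy. So flat particles are few in time average (Section \ref{ssec:buckle}). These two bounds control the flux.

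For the It\^o correction we use the principle that the time integral of the Fisher information of a diffusion is controlled by the energy of its drift (compare \cite{Follmer}). Section \ref{ssec:entropy} proves a pathwise version with the sharp constant, for a region that particles may enter and leave. Section \ref{sec:apriori} closes the energy estimate, and Section \ref{sec:final} deduces the main theorems.

\section{Strong existence and pathwise uniqueness}\label{sec:results}

Throughout, $V\in C^3((0,\infty))$, and there are $s>6$, $r_0\in(0,1)$ and $c,C>0$ such that
\begin{gather}
-V'(r)\ge c\,r^{-s-1},\qquad |V^{(k)}(r)|\le C r^{-s-k}\quad(k=1,2,3),\qquad 0<r\le r_0,\tag{V.1}\label{V1}\\
|V'(r)|\le Cr^{-4},\qquad r\ge r_0.\tag{V.2}\label{V2}
\end{gather}
We say that $V$ has \emph{finite range} if $V'$ vanishes on $[r_V,\infty)$ for some $r_V<\infty$.

For a finite or infinite configuration $y=\{y_i\}$ in $\RR^3$ and $a>0$, let
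\[
\|y\|_a=\sup_{i\ne j}\frac{1}{(1+|y_i|)^a\,|y_i-y_j|},\qquad
\cX=\big\{x\in(\RR^3)^{\NN}:\ \|x\|_a<\infty\text{ for all }a>0\big\}.
\]
If $x\in\cX$, the number of its points in a ball of radius $\rho$ about the origin is $O(\rho^{3+\varepsilon})$ for every $\varepsilon>0$.

\begin{definition}[Tempered solutions]
Let $\{B_i\}$ be independent standard Brownian motions with respect to a filtration $\{\cF_t\}$ satisfying the usual conditions. A collection $X=\{X_i\}$ of continuous adapted processes is a \emph{tempered solution} if, almost surely, it satisfies \eqref{eq:sde} and $\sup_{t\le T}\|X(t)\|_a<\infty$ for all $T,a>0$. It is \emph{strong} if it is adapted to the augmented filtration of $\{B_i\}$.
\end{definition}

For such $X$ the series in \eqref{eq:sde} converges absolutely, by the proof of Lemma \ref{lem:disp}. We write $X^n$ for the solution of the finite system obtained by restricting \eqref{eq:sde} to $i,j\le n$. Its drift is locally Lipschitz away from coincidences, so $X^n$ is uniquely defined up to a lifetime.

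\begin{theorem}\label{thm:strong}
Suppose that $V$ satisfies \eqref{V1} and has finite range, and let $x\in\cX$.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:sde} has a strong tempered solution $X$. For all $i$ and $T$, $\sup_{t\le T}|X_i^n(t)-X_i(t)|\to0$ in probability as $n\to\infty$.
\item Any two tempered solutions started from $x$ and driven by the same Brownian motions are indistinguishable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:weak}
Suppose that $V$ satisfies \eqref{V1} and \eqref{V2}, and let $x\in\cX$. Then \eqref{eq:sde} has a tempered solution on some filtered probability space.
\end{theorem}

Both results rest on the following estimate.

\begin{theorem}\label{thm:apriori}
Suppose that $V$ satisfies \eqref{V1} and \eqref{V2}, and let $x\in\cX$. Then each $X^n$ has infinite lifetime, and for all $T,a>0$,
\[
\lim_{\Lambda\to\infty}\ \sup_{n}\ \PP\Big(\sup_{t\le T}\|X^n(t)\|_a>\Lambda\Big)=0 .
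\]
\end{theorem}

\begin{remark}
The class $\cX$ contains every infinite subset of every lattice, at any density. It also contains all configurations with $|x_i-x_j|^{-s}\le C\log^C(2+|x_i|)$, and so it allows logarithmic energy fluctuations of the kind considered in \cite{Fritz}. The hypotheses on $V$ are invariant under multiplication by a positive constant, so the temperature is arbitrary.
\end{remark}

\begin{remark}[Scope]
We do not prove uniqueness for potentials of infinite range. Nor do we treat exponents $s\le6$, hard cores, or dimensions $d\ge4$. The restrictions on $s$ and $d$ come from the exponent conditions in Section \ref{sec:stopped}, and we do not know whether they are necessary.
\end{remark}

\section{Propagation along chains of collisions}\label{sec:chains}

The results of this section are deterministic. Fix $x\in\cX$ and $T,\Lambda>0$, and put $a_0=1/(4s+8)$. A family of continuous paths $(X_i,B_i)_{i\in I}$, $I\subset\NN$, is called \emph{$\Lambda$-regular} if it satisfies \eqref{eq:sde} on $[0,T]$, with indices restricted to $I$, and
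\begin{equation}\label{eq:regular}
\|X(t)\|_{a_0}\le\Lambda,\qquad |B_i(t)|\le\Lambda(1+|x_i|)^{1/4},\qquad t\le T,\ i\in I.
\end{equation}
Constants in this section may depend on $V,x,T,\Lambda$.

\begin{lemma}\label{lem:disp}
For a $\Lambda$-regular family, all $i\in I$ and all $t\le T$,
\[
|X_i(t)-x_i|+\sum_{j\ne i}|\nabla V(X_i(t)-X_j(t))|\le C(1+|x_i|)^{1/4}.
\]
\end{lemma}

The next lemma plays the role of the decoupling lemma in \cite[Section 3]{BBR}.

\begin{lemma}\label{lem:chain}
Let $V$ have finite range. For each $i$ there is a function $\epsilon_i(\rho)$, tending to $0$ as $\rho\to\infty$, with the following property. If $X$ and $Y$ are $\Lambda$-regular with the same driving paths, and both index sets contain $i$ and $\{j:|x_j|\le\rho\}$, then $\sup_{t\le T}|X_i(t)-Y_i(t)|\le\epsilon_i(\rho)$.
\end{lemma}

\begin{lemma}\label{lem:closed}
Let $(X^{(k)},B^{(k)})$ be $\Lambda$-regular families whose index sets increase to $\NN$. Suppose that each coordinate converges uniformly on $[0,T]$. Then the limit is $\Lambda$-regular.
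\end{lemma}

\subsection{Proofs}

We often use the following elementary fact. If the points $y_j\in\RR^3$ are at mutual distances at least $r$, then for $q>3$ and $\rho\ge r$,
\begin{equation}\label{eq:sep}
\sum_{j:\,|y_j-y_i|\ge\rho}|y_j-y_i|^{-q}\le C_q\,r^{-3}\rho^{3-q}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:disp}]
Within a bounded distance of a point $y$, the particles are at mutual distances at least $c(1+|y|)^{-a_0}$. So a unit cube at $y$ contains at most $C(1+|y|)^{3a_0}$ particles. By \eqref{eq:sep}, for each fixed $\rho$,
\begin{equation}\label{eq:stiff}
\sum_{j\ne i:\,|X_i-X_j|\le \rho}|X_i-X_j|^{-s-2}\le C_\rho(1+|X_i|)^{1/4}.
\end{equation}
With \eqref{V1} and \eqref{V2}, these two bounds show that the sum in the lemma is at most $C(1+|X_i(t)|)^{1/4}$. Hence $M=\sup_{t\le T}|X_i(t)-x_i|$ satisfies $M\le C(1+|x_i|+M)^{1/4}$, and the lemma follows.
\end{proof}

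\begin{proof}[Proof of Lemma \ref{lem:chain}]
Say that $j$ and $j'$ \emph{collide} if they come within distance $r_V$ of each other during $[0,T]$ in one of the two systems. If $|x_{j'}|\ge|x_j|$, Lemma \ref{lem:disp} then gives $|x_{j'}|-|x_j|\le C(1+|x_{j'}|)^{1/4}$, and so
\[
(1+|x_{j'}|)^{3/4}\le(1+|x_j|)^{3/4}+C .
\]
Let $\mathcal C_k$ be the set of labels joined to $i$ by a chain of at most $k$ collisions. We let constants depend on $i$. Then $|x_j|\le C_1N^{4/3}$ for all $j\in\mathcal C_N$ and $N\ge1$. For large $\rho$, take the largest $N$ with $C_1N^{4/3}\le\rho$, so that $\mathcal C_N$ lies in both index sets. Put $\Delta_k(t)=\max_{j\in\mathcal C_k}|X_j(t)-Y_j(t)|$.

We have $|\nabla V(y)-\nabla V(y')|\le C(|y|\wedge|y'|)^{-s-2}|y-y'|$, and the left side vanishes if $|y|\wedge|y'|\ge r_V$. Therefore \eqref{eq:stiff} and Lemma \ref{lem:disp} give
\[
\Delta_k(t)\le CN^{1/3}\int_0^t\Delta_{k+1}(u)\dd u\quad(k<N),\qquad \Delta_N(t)\le CN^{1/3}.
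\]
Thus $\Delta_0(t)\le CN^{1/3}(CTN^{1/3})^N/N!$, which tends to $0$ as $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
The bounds \eqref{eq:regular} pass to the limit. They keep each pair uniformly apart, so each term of the series in \eqref{eq:sde} converges uniformly. For fixed $i$ and large $|x_j|$, the $j$th term is at most $C(1+|x_j|)^{-4}$, by Lemma \ref{lem:disp} and \eqref{V2}. This is summable, and dominated convergence applies.
\end{proof}

\section{Pointwise estimates}\label{sec:ptwise}

This section contains the estimates that concern a single finite configuration $y=\{y_i\}$ of distinct points. We write $A\lesssim A'$ for $A\le CA'$, with $C$ independent of the configuration, and $\Ball(y,\rho)$ for a closed ball.

Multiply $V$ by a smooth nonincreasing cutoff that equals $1$ near $0$ and has sufficiently small support. This gives a nonincreasing $C^3$ function $U\ge0$, supported in $(0,1)$, with
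\[
|U^{(k)}(r)|\lesssim r^{-s-k}\quad(0\le k\le3),\qquad U(r)\gtrsim r^{-s}\ \text{ and }\ -U'(r)\gtrsim r^{-s-1}\ \text{ for small }r.
\]
The remaining force $K=-\frac12\nabla(V-U)$ satisfies $|K(y)|\lesssim(1+|y|)^{-4}$. The drift of particle $i$ is
\[
b_i=\tfrac12v_i+g_i,\qquad v_i=-\sum_{j\ne i}\nabla U(y_i-y_j),\qquad g_i=\sum_{j\ne i}K(y_i-y_j).
\]
Let $r_{ij}=|y_i-y_j|$, $\mathbf n_{ij}=(y_i-y_j)/r_{ij}$ and $r_i=1\wedge\min_{j\ne i}r_{ij}$.

\subsection{Packing bounds and dominant particles}

\begin{lemma}\label{lem:pack}
Let $Q$ be a ball or cube of diameter $\rho\ge1$, and let $Q^+$ be its $1$-neighborhood.
\begin{enumerate}[label=(\roman*)]
\item The number of particles in $Q$ is $\lesssim\rho^{3s/(s+3)}\big(\sum_{y_i\in Q}r_i^{-s}\big)^{3/(s+3)}$.
\item For $q>3$ and $k\in\{1,2\}$,
\[
\sum_{y_i\in Q}\Big(\sum_{j\ne i:\,r_{ij}\le1}r_{ij}^{-q}\Big)^k\lesssim\sum_{y_i\in Q^+}r_i^{-qk}.
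\]
\end{enumerate}
\end{lemma}

\begin{proof}
The open balls of radius $r_j/2$ about the points $y_j$ are disjoint. Hence $\sum_{y_i\in Q}r_i^3\lesssim\rho^3$, and (i) follows from H\"older's inequality.

Integrating $|\cdot-y_i|^{-q}$ over the same balls gives $\sum_{j\ne i}r_j^3r_{ij}^{-q}\lesssim r_i^{3-q}$. So the symmetric matrix $A_{ij}=((r_i\wedge r_j)/r_{ij})^q$, $i\ne j$, has bounded row sums, and it is bounded on $\ell^1$ and $\ell^2$. Since $r_{ij}^{-q}\le A_{ij}(r_i^{-q}+r_j^{-q})$, we get (ii).
\end{proof}

Particle $i$ has \emph{level} $m\ge0$ if $2^{-m}\le r_i<2^{-m+1}$. Put $\ell_m=2^{-2m/3}$. A particle of level $m$ is \emph{dominant} if, for every $k\ge1$, no particle of level $m+k$ lies within distance $2^k\ell_m$ of it. When a level $m$ is fixed, we abbreviate
\[
r=2^{-m},\qquad \ell=\ell_m=r^{2/3},\qquad\lambda=r^{-s-2}.
\]

\begin{lemma}\label{lem:dom}
\begin{enumerate}[label=(\roman*)]
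\item Every particle of level $m$ can be assigned a \emph{leader}: a dominant particle of some level $m+k$, $k\ge0$, within distance $2^k\ell_m$.
\item Let $Q$ be a cube of side $\ell_m$. The sum of $r_i^{-2s}$ over the particles whose leader has level $m$ and lies in $Q$ is $\lesssim r^{-2s-1}$.
\item Let $i$ be dominant of level $m$. Then $r_j\ge r$ for all $y_j\in\Ball(y_i,2\ell)$. For $k\ge1$, the ball $\Ball(y_i,2^k\ell)$ contains $\lesssim2^{6k}(\ell/r)^3$ particles.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) While the current particle is not dominant, move to a particle that violates the definition. The level increases by amounts $k_1,k_2,\ldots\ge1$, so the procedure stops. The distance traveled is at most $\ell_m\sum_j2^{k_j}\le\ell_m2^{\sum_jk_j}$.

(ii) The particles in question that have level $m-k$ are $2^{k-m}$-separated, and they lie in a ball of radius $C2^k\ell_{m-k}$. So there are $\lesssim2^{3k}2^{m-k}$ of them. Multiply by $2^{2s(m-k)}$ and sum over $k\ge0$.

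(iii) Every particle in $\Ball(y_i,2^k\ell)$ has level less than $m+k$, and hence has $r_j\ge2^{1-k}r$.
\end{proof}

Let $c_0\in(0,1/2)$ be a small constant, depending only on $U$, which is fixed in the proof of Lemma \ref{lem:mode}. A particle $i$ of level $m$ is \emph{flat} if there is a unit vector $\mathbf e$ such that
\begin{equation}\label{eq:flat}
|\mathbf e\cdot\mathbf n_{ij}|\le c_0\qquad\text{for all }j\ne i\text{ with }r_{ij}\le r/c_0 .
\end{equation}
Otherwise it is \emph{braced}. In the rest of this section, $m$ exceeds a constant that depends only on $U$.

\subsection{Braced particles}

We use the following inequality of Serre \cite{Serre1,Serre2}. If $A$ is a smooth, compactly supported field of symmetric positive semidefinite $3\times3$ matrices on $\RR^3$, and $\dv A$ is its row-wise divergence, then
\begin{equation}\label{eq:serre}
\int_{\RR^3}(\det A)^{1/2}\le C\Big(\int_{\RR^3}|\dv A|\Big)^{3/2}.
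\end{equation}

\begin{lemma}\label{lem:braced}
Let $Q$ be a cube of side $S\ge10$, and let $Q^*$ be the concentric cube of side $3S$. The number $N$ of braced particles of level $m$ in $Q$ satisfies
\[
N\,r^{-2s-2}\lesssim\Big(S^{-1}\sum_{y_i\in Q^*}r_i^{-s}+\sum_{y_i\in Q^*}|v_i|\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ denote the expression in parentheses. The stress tensor is the positive semidefinite matrix-valued measure
\[
\sigma=\sum_{i<j}|U'(r_{ij})|\ \mathbf n_{ij}\otimes\mathbf n_{ij}\ \mathcal H^1|_{[y_i,y_j]},
\]
where $\mathcal H^1|_{[y_i,y_j]}$ is length measure on the segment. For a smooth vector field $\phi$, integration along the segments gives $\int\nabla\phi:\mathrm d\sigma=\sum_iv_i\cdot\phi(y_i)$. Thus $\dv\sigma=-\sum_iv_i\delta_{y_i}$.

Choose a smooth $\chi$ with values in $[0,1]$ and $|\nabla\chi|\lesssim S^{-1}$, equal to $1$ on $Q^+$ and supported in the concentric cube of side $2S$. By Lemma \ref{lem:pack}(ii), the measure $\dv(\chi\sigma)=\sigma\nabla\chi+\chi\dv\sigma$ has total variation $\lesssim\Gamma$. Let $A$ be the convolution of $\chi\sigma$ with a smooth, compactly supported probability density that is $\gtrsim r^{-3}$ on $\Ball(0,2r/c_0)$. Then $\int|\dv A|\lesssim\Gamma$.

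Let $i$ be one of the $N$ particles and let $\mathbf e$ be a unit vector. Since $i$ is braced, some $j$ satisfies $r\le r_{ij}\le r/c_0$ and $|\mathbf e\cdot\mathbf n_{ij}|>c_0$. This segment alone gives $\mathbf e\cdot A\mathbf e\gtrsim r^{-s-3}$ on $\Ball(y_i,r/2)$. Hence $\det A\gtrsim r^{-3(s+3)}$ on $N$ balls of radius $r/2$ with disjoint interiors. By \eqref{eq:serre}, $Nr^{-3(s+1)/2}\lesssim\Gamma^{3/2}$. Raise this to the power $4/3$ and use $N\le N^{4/3}$.
\end{proof}

\subsection{Flat particles}

Near a flat dominant particle we construct a solution of the adjoint linearized dynamics that decays in time and is localized in space.

\begin{lemma}\label{lem:mode}
Fix $p\in(2,s-1)$. Let $i$ be a flat dominant particle of level $m$. Put $G=\{j:|y_j-y_i|\le\ell\}$, and let $M$ be the Hessian at $y$ of $\sum_{j<k,\ j,k\in G}U(y_j-y_k)$. There is a path $\psi:[0,\infty)\to(\RR^3)^G$ with $\psi'=\frac12M\psi$ such that
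\[
\int_0^{1/\lambda}|\psi(u)|^2\dd u\gtrsim\lambda^{-1},\qquad
\sum_{j\in G}|\psi_j(u)|\lesssim e^{-c\lambda u},\qquad
\sum_{j\in G:\,r_{ij}>\ell/2}|\psi_j(u)|\lesssim r^{(2p-3)/6}e^{-c\lambda u}.
\]
\end{lemma}

\begin{proof}
The points of $G$ are $r$-separated, by Lemma \ref{lem:dom}(iii). So \eqref{eq:sep} shows that $\hat M=M/\lambda$ has operator norm at most a constant $C_1$. Let $\psi^0$ have $i$th component $\mathbf e$, the vector in \eqref{eq:flat}, and all other components zero. Then
\[
\langle\psi^0,M\psi^0\rangle=\sum_{j\in G\setminus\{i\}}\Big[U''(r_{ij})(\mathbf e\cdot\mathbf n_{ij})^2+\frac{U'(r_{ij})}{r_{ij}}\big(1-(\mathbf e\cdot\mathbf n_{ij})^2\big)\Big].
\]
By \eqref{eq:flat} and \eqref{eq:sep}, the first terms sum to at most $C(c_0^2+c_0^{s-1})\lambda$. The second terms are nonpositive, and that of the nearest neighbor is at most $-c\lambda$. Here $c$ and $C$ do not depend on $c_0$. We fix $c_0$ so small that $\langle\psi^0,\hat M\psi^0\rangle\le-c_1<0$. The spectral measure of $\hat M$ in the state $\psi^0$ then gives mass at least $c_1/(2C_1)$ to $[-C_1,-c_1/2]$.

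Take a smooth $\phi$ that equals $1$ on this interval and is supported in $[-C_1-1,-c_1/4]$. Define
\[
\psi(u)=\phi_u(\hat M)\psi^0,\qquad\phi_u(\xi)=\phi(\xi)e^{\lambda u\xi/2}.
\]
The differential equation and the first estimate follow at once.

For the other two, put $q_j=1+|y_j-y_i|/r$ and $d_{jk}=r_{jk}/r$. For $j\ne k$ we have $d_{jk}\ge1$, and
\[
|\hat M_{jk}|\lesssim d_{jk}^{-s-2},\qquad|q_j^p-q_k^p|\lesssim d_{jk}^p\,q_k^{p-1}.
\]
Regard $q$ as a multiplication operator. Since $s+2-p>3$, Schur's test and H\"older's inequality give, for every unit vector $w$,
\[
\big|[q^p,\hat M]w\big|\lesssim|q^{p-1}w|\le|q^pw|^{1-1/p}.
\]
As $\hat M$ is symmetric, $F(t)=|q^pe^{\mathrm it\hat M}\psi^0|$ satisfies $|F'|\lesssim F^{1-1/p}$ and $F(0)=1$. Hence $F(t)\lesssim(1+|t|)^p$. Each fixed derivative of $\phi_u$ is $\lesssim e^{-c\lambda u}$, so Fourier inversion yields $|q^p\psi(u)|\lesssim e^{-c\lambda u}$. Finally,
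\[
\sum_{j\in G}q_j^{-2p}\lesssim1,\qquad\sum_{j\in G:\,r_{ij}>\ell/2}q_j^{-2p}\lesssim(\ell/r)^{3-2p}=r^{(2p-3)/3},
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Bounds for the stopped finite system}\label{sec:stopped}

We now run a finite system until its local energy or its local dissipation becomes too large somewhere. Up to that time, Proposition \ref{prop:flux} controls the energy flux and Proposition \ref{prop:entropy} controls the It\^o correction.

\subsection{The stopping time}

Since $s>6$, we can choose $\beta,\gamma,p$ with
\begin{gather}
\beta>\frac12-\frac1s,\qquad\frac{9+3s\beta}{s+3}<2-\frac2s,\label{eq:beta}\\
\frac{s+1}{3}<\gamma<\frac s2,\qquad\frac{3\gamma+3}{2}<p<s-1.\label{eq:gamma}
\end{gather}
Indeed, at $\beta=\frac12-\frac1s$ the second inequality in \eqref{eq:beta} is equivalent to $(s-6)(s+2)>0$. At $\gamma=(s+1)/3$ we have $(3\gamma+3)/2=s/2+2<s-1$. Note that $1/3<\beta<2/3$. We then fix a small $\delta\in(0,1)$. Finitely many inequalities between exponents below are strict at $\delta=0$, and $\delta$ is chosen so that they remain strict.

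Fix $x\in\cX$, $T>0$ and $\kappa\in(0,1/16]$, and write $X=X^n$. The quantities $r_i,v_i,g_i,b_i$ are now evaluated at $X(t)$. From now on, constants may depend on $V,x,T,\kappa$ and the exponents. They do not depend on $n$, or on the parameters $L$ and $z$ introduced next. The number $L$ is always assumed sufficiently large.

Let $R(y)=(L+|y|)^\kappa$. This function varies by a bounded factor on each ball $\Ball(y,10R(y))$, and
\begin{equation}\label{eq:slow}
R(y')\le R(y)(1+|y-y'|)^\kappa .
\end{equation}
Let $\varphi$ be smooth and nonincreasing, with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$. For $z\in\ZZ^3$, put $f_z=\varphi(|\cdot-z|/R(z))^2$. The local energy and the local dissipation are
\[
\Phi_z(y)=\sum_if_z(y_i)\Big(1+\frac12\sum_{j\ne i}U(y_i-y_j)\Big),\qquad
\cD_z(t)=\int_0^t\sum_if_z(X_i)|v_i|^2\dd u ,
\]
and their thresholds are
\[
E_z=R(z)^{3+\delta},\qquad D_z=E_z\,R(z)^{4/s}.
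\]
Using $\|x\|_a<\infty$ with $a=\kappa\delta/(2s+6)$, together with \eqref{eq:sep}, we find
\begin{equation}\label{eq:init}
\Phi_z(X(0))\lesssim R(z)^{3+\delta/2}.
\end{equation}

Let $\mu(h)=(h\log(e+1/h))^{1/2}$. Let $\tau_B$ be the infimum of the times $t$ such that
\[
|B_i(t)-B_i(u)|>\log(L+|x_i|)\,\mu(t-u)\qquad\text{for some }i\le n\text{ and }u<t.
\]
By L\'evy's modulus of continuity and Fernique's theorem,
\begin{equation}\label{eq:tauB}
\PP(\tau_B<T)\lesssim\sum_{i\in\NN}e^{-c\log^2(L+|x_i|)}\longrightarrow0\qquad(L\to\infty).
\end{equation}
Define
\[
\tau=T\wedge\tau_B\wedge\inf\{t:\ \Phi_z(X(t))\ge E_z\text{ or }\cD_z(t)\ge D_z\text{ for some }z\in\ZZ^3\}.
\]
Initially we also stop at the lifetime of $X$. Parts (i) and (ii) of the next lemma confine $X$ to a compact set of configurations of distinct points, so $\tau$ is in fact strictly smaller than the lifetime.

Fix $z$, and write $R=R(z)$, $E=E_z$, $D=D_z$, $f=f_z$, $\Phi=\Phi_z$. The symbol $\sum_{[\rho]}$ denotes a sum over the particles with $|X_i-z|\le\rho$. A statement holds \emph{with high probability} if it fails with probability at most $Ce^{-\sqrt R}$.

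\begin{lemma}\label{lem:basic}
Let $\vartheta=9/(s+3)<1$. The following hold up to time $\tau$.
\begin{enumerate}[label=(\roman*)]
\item For every $i$, we have $r_i^{-1}\lesssim R(X_i)^{(3+\delta)/s}$, $|g_i|\lesssim R(X_i)$ and $|b_i|\lesssim R(X_i)^4$.
\item For every $i$, $|X_i-x_i|\lesssim(L+|x_i|)^{1/4}$. If particle $i$ visits $\Ball(z,5R)$ by time $\tau$, then $|B_i(t)-B_i(u)|\lesssim\mu(t-u)\log R$ for all $u<t\le\tau$.
\item We have
\[
\sum_{[5R]}r_i^{-s}\lesssim E,\qquad\sum_{[5R]}1\lesssim R^{3+\delta/3},\qquad\sum_{[4R]}|g_i|^2\lesssim R^{3+\vartheta\delta},\qquad
\int_0^\tau\sum_{[4R]}\big(|v_i|^2+|b_i|^2\big)\dd t\lesssim D.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Any ball $\Ball(y,5R(y))$ is covered by boundedly many balls $\Ball(z',R(z'))$, $z'\in\ZZ^3$, of comparable radius. Since $r_i^{-s}\lesssim1+\sum_jU(X_i-X_j)$, this gives
\begin{equation}\label{eq:everywhere}
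\sum_{X_i\in\Ball(y,5R(y))}r_i^{-s}\lesssim R(y)^{3+\delta},\qquad y\in\RR^3.
\end{equation}
The same covering bounds the integral of $\sum|v_i|^2$ in (iii). The bound on $r_i^{-1}$ and the first two bounds in (iii) follow from \eqref{eq:everywhere} and Lemma \ref{lem:pack}(i).

Let $N_w$ be the number of particles in the unit cube centered at $w\in\ZZ^3$. By Lemma \ref{lem:pack}(i), $N_w^{(s+3)/3}$ is bounded by a constant times the sum of $r_i^{-s}$ over that cube. Since $s>6$, we get $N_w\lesssim R(w)$. The decay of $K$ and \eqref{eq:slow} then give $|g_i|\lesssim R(X_i)$. By \eqref{eq:sep}, $|v_i|\lesssim R(X_i)^{(3+\delta)(s+1)/s}\le R(X_i)^4$. This proves (i).

As $4\kappa\le1/4$, the displacement bound in (ii) follows as in Lemma \ref{lem:disp}. It implies $\log(L+|x_i|)\lesssim\log R$ for every particle that visits $\Ball(z,5R)$, which proves (ii).

It remains to bound $\sum_{[4R]}|g_i|^2$. By H\"older's inequality and \eqref{eq:everywhere}, the sum of $N_w^3$ over $w\in\Ball(y,R(y))$ is $\lesssim R(y)^{3+\vartheta\delta}$. For $k\in\ZZ^3$, the bound \eqref{eq:slow} shows that $\Ball(z+k,5R)$ is covered by $\lesssim(1+|k|)^{3\kappa}$ such balls, each with $R(y)\lesssim R(1+|k|)^\kappa$. The inequalities of Cauchy--Schwarz and Young now give
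\[
\sum_{[4R]}|g_i|^2\lesssim\sum_{k\in\ZZ^3}(1+|k|)^{-4}\sum_{w\in\Ball(z,5R)}\big(N_w^3+N_{w+k}^3\big)\lesssim R^{3+\vartheta\delta}\sum_{k\in\ZZ^3}(1+|k|)^{7\kappa-4}.
\]
The last series converges.
\end{proof}

\subsection{Buckling of flat chains}\label{ssec:buckle}

Call a level $m$ \emph{high} if $r=2^{-m}\le r_*:=R^{-2/s+\delta}$. By Lemma \ref{lem:basic}(i), only levels with $r^{-1}\lesssim E^{1/s}$ occur in $\Ball(z,5R)$ up to time $\tau$. There are $O(\log R)$ of these, and we consider no others. For a high level, define a time scale and a displacement scale by
\[
h=\lambda^{-1}\log^2R,\qquad\eta=r^{-\gamma/2}\lambda^{-1/2}.
\]
Since $\gamma<s/2$ and $s>6$, we have $\eta\le r^{5/2}$. In particular $\eta=o(r)$ and $\eta=o(\ell^2)$. Also $\mu(h)\log R=o(\eta)$. Here and below, $o(\cdot)$ refers to $R\to\infty$.

\begin{lemma}\label{lem:buckle}
Fix $t\ge0$ and condition on $\cF_t$. Suppose that $t<\tau$. Suppose also that in the configuration $y=X(t)$, particle $i$ is flat and dominant, has a high level, and lies in $\Ball(z,3R+1)$. Then, with conditional probability at least $1/2$, either $\tau\le t+h$ or
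\begin{equation}\label{eq:success}
\int_t^{t+h}\sum_{j:\,|X_j-y_i|\le3}\frac{|b_j|^2}{(1+|X_j-y_i|/\ell)^4}\dd u\ \ge\ \frac{\eta^2}{h}.
\end{equation}
\end{lemma}

\begin{proof}
We work on the event $\mathcal N$ that neither alternative occurs, and show that it forces a Gaussian variable into a short interval.

\textit{Step 1: the particles hardly move.} Put $\omega_j=1+|y_j-y_i|/\ell$, and suppose that $|y_j-y_i|\le2$. As long as $|X_j-y_j|\le\ell\omega_j/4$, particle $j$ is counted in \eqref{eq:success} with weight $\gtrsim\omega_j^{-4}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:basic}(ii) then give
\begin{equation}\label{eq:still}
|X_j-y_j|\lesssim\eta\,\omega_j^2 .
\end{equation}
The right side is $o(\ell\omega_j)$, because $\omega_j\le3/\ell$ and $\eta=o(\ell^2)$. By continuity, \eqref{eq:still} holds throughout $[t,t+h]$.

In the same way, any particle moves by $O(\eta\ell^{-2})=o(1)$ during a stay in $\Ball(y_i,2)$. Hence no particle that starts outside this ball reaches $\Ball(y_i,3/2)$.

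\textit{Step 2: linearization.} Let $G,M,\psi$ be as in Lemma \ref{lem:mode}, and set $Y_j(u)=X_j(t+u)-y_j$ for $j\in G$ and $u\le h$. Define the error $\mathcal E$ by
\[
\mathrm dY(u)=\big(\tfrac12v(y)-\tfrac12MY(u)+\mathcal E(u)\big)\dd u+\mathrm dB(t+u),
\]
where all vectors are restricted to $G$. We claim that
\begin{equation}\label{eq:err}
|\mathcal E_j(u)|\lesssim R+\frac{\lambda\eta^2}{r}+\lambda\eta\Big(r^{(s-1)/3}+\mathbf 1\{|y_j-y_i|>\ell/2\}\Big).
\end{equation}
The first term bounds $g_j$. The second is the Taylor remainder for the forces within $G$, by \eqref{eq:still}, \eqref{eq:sep} and $\eta=o(r)$.

The third term bounds the change in the forces $\nabla U$ exerted by particles $k\notin G$. By Step 1, only those with $r_{ik}\le2$ matter. Their distances to $j$ remain comparable to $r_{jk}$, so the change is $\lesssim\eta\sum_k\omega_k^2r_{jk}^{-s-2}$. By Lemma \ref{lem:dom}(iii) and $s>6$, the particles with $r_{ik}>2\ell$ contribute at most a constant times
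\[
\eta\sum_{l\ge1}2^{6l}(\ell/r)^3\,2^{2l}\,(2^l\ell)^{-s-2}\lesssim\lambda\eta\,(r/\ell)^{s-1}=\lambda\eta\,r^{(s-1)/3}.
\]
The particles in $\Ball(y_i,2\ell)$ are $r$-separated. By \eqref{eq:sep}, those outside $G$ contribute $\lesssim\lambda\eta$ in all cases, and $\lesssim\lambda\eta\,r^{(s-1)/3}$ if $|y_j-y_i|\le\ell/2$. This proves \eqref{eq:err}.

\textit{Step 3: testing against the unstable modes.} Let
\[
Z=\int_0^h\langle\psi(u),\mathrm dB(t+u)\rangle+\frac12\int_0^h\langle\psi(u),v(y)\rangle\dd u .
\]
Given $\cF_t$, this variable is Gaussian with variance $\gtrsim\lambda^{-1}$. Since $\psi'=\frac12M\psi$ and $M$ is symmetric, on $\mathcal N$ we have
\[
Z=\langle\psi(h),Y(h)\rangle-\int_0^h\langle\psi,\mathcal E\rangle\dd u.
\]
Note that $(s-1)/3\ge(2p-3)/6$. So Lemma \ref{lem:mode} and \eqref{eq:err} give, on $\mathcal N$,
\[
\lambda^{1/2}|Z|\lesssim r^{-\gamma/2}e^{-c\log^2R}+R\lambda^{-1/2}+r^{s/2-\gamma}+r^{(2p-3)/6-\gamma/2}.
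\]
The right side is $o(1)$, by \eqref{eq:gamma} and because $\lambda^{1/2}\ge r_*^{-(s+2)/2}=R^{1+2/s-O(\delta)}$. Hence $\PP(\mathcal N\mid\cF_t)=o(1)$.
\end{proof}

We can now combine the two types of particles. The trivial bound for the integral below is of order $E^2=ER^{3+\delta}$.

\begin{proposition}\label{prop:flux}
With high probability,
\[
\int_0^\tau\sum_{[3R]}r_i^{-2s}\dd t\lesssim E\,R^{2-s\delta}.
\]
\end{proposition}

\begin{proof}
The particles whose level is not high have $r_i>r_*$. They contribute $\lesssim Er_*^{-s}=ER^{2-s\delta}$.

Consider a particle of high level $m$ in $\Ball(z,3R)$, and let $d$ be the distance to its leader. By Lemma \ref{lem:dom}(i), Lemma \ref{lem:basic}(i) and \eqref{eq:slow},
\[
d\lesssim r^{5/3}R^{(3+\delta)/s}(1+d)^\kappa\le R^{-1/(3s)+O(\delta)}(1+d).
\]
Hence $d\le1$.

Let $N^{\rm b}_m(t)$ be the number of braced particles of level $m$ in $\Ball(z,3R+1)$. Partition $\RR^3$ into cubes of side $\ell_m$. Let $N^{\rm f}_m(t)$ be the number of these cubes that contain a flat dominant particle of level $m$ lying in $\Ball(z,3R+1)$. By Lemma \ref{lem:dom}(ii), the high levels contribute at most a constant times
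\begin{equation}\label{eq:levels}
\sum_{m\text{ high}}2^{(2s+1)m}\int_0^\tau\big(N^{\rm b}_m+N^{\rm f}_m\big)\dd t .
\end{equation}
There are $O(\log R)$ terms. It therefore suffices to bound each by $ER^{2-c+O(\delta)}$, with $c>0$ independent of $\delta$, outside an event of probability $e^{-R}$.

\textit{Braced particles.} Apply Lemma \ref{lem:braced} to the cubes of a grid of side $S=R^\beta$ that meet $\Ball(z,3R+1)$. By Lemma \ref{lem:pack}(i), each $Q^*$ contains $\lesssim(S^{3s}E^3)^{1/(s+3)}$ particles. Sum over the cubes and integrate in time. The Cauchy--Schwarz inequality and Lemma \ref{lem:basic}(iii) give
\begin{align*}
r^{-2s-1}\int_0^\tau N_m^{\rm b}\dd t&\lesssim r_*\Big(\frac{E^2}{S^2}+(S^{3s}E^3)^{1/(s+3)}D\Big)\\
&\le ER^{O(\delta)}\Big(R^{3-2\beta-2/s}+R^{(9+3s\beta)/(s+3)+2/s}\Big).
\end{align*}
Both exponents are less than $2$, by \eqref{eq:beta}.

\textit{Flat particles.} Up to time $\tau$ we have $N^{\rm f}_m\le\bar N:=CEr^s$. Fix $t_0\in[0,h)$, and put $t_k=t_0+kh$ and $N_k=N^{\rm f}_m(t_k)\mathbf 1\{t_k<\tau\}$. In each cube counted by $N_k$, select the eligible particle with the smallest label. Let $N'_k$ be the number of selected particles for which one of the alternatives of Lemma \ref{lem:buckle} occurs. Then $N_k'$ is $\cF_{t_{k+1}}$-measurable, $0\le N'_k\le\bar N$, and $\EE[N'_k\mid\cF_{t_k}]\ge N_k/2$. Using $e^{-u}\le1-u/2$ on $[0,1]$ and conditioning successively, we get
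\[
\EE\exp\Big(\frac1{\bar N}\sum_k\big(N_k/4-N'_k\big)\Big)\le1 .
\]

The event $t_k<\tau\le t_{k+1}$ occurs for at most one $k$. The selected particles lie in distinct cubes of side $\ell$, so the sum of their weights in \eqref{eq:success} is bounded at every point of $\RR^3$. Lemma \ref{lem:basic}(iii) thus gives the deterministic bound
\[
\sum_kN'_k\le\bar N+ChD/\eta^2.
\]
Averaging over $t_0$ with Jensen's inequality, we obtain
\[
\EE\exp\Big(\frac{1}{4\bar Nh}\int_0^\tau N^{\rm f}_m\dd t\Big)\le\exp\Big(1+\frac{ChD}{\bar N\eta^2}\Big).
\]
So, outside an event of probability $e^{-R}$,
\[
r^{-2s-1}\int_0^\tau N^{\rm f}_m\dd t\lesssim r^{-2s-1}\Big(R\bar Nh+\frac{h^2D}{\eta^2}\Big)\lesssim\big(ER+r^{-(s-1-\gamma)}D\big)\log^4R .
\]
Since $r^{-1}\lesssim E^{1/s}$, we have $r^{-(s-1-\gamma)}D\lesssim ER^{(3s+1-3\gamma)/s+O(\delta)}$. Finally, $(3s+1-3\gamma)/s<2$ by \eqref{eq:gamma}.
\end{proof}

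\subsection{An entropy bound for the It\^o correction}\label{ssec:entropy}

Let $1\le\rho\le2R+2$. Suppose that for each number $k$ of particles we are given a vector field $\zeta$ on $(\RR^3)^k$ that is $C^1$ and bounded, with bounded derivatives. Put $W=\dv\zeta-|\zeta|^2$. We call $\zeta$ \emph{admissible for the radius $\rho$} if:
\begin{enumerate}[label=(\alph*)]
\item $W$ is unchanged by relabeling the particles, and by deleting particles outside $\Ball(z,\rho+2)$;
\item $|W(X(t))|\le R^{10}$ for $t\le\tau$.
\end{enumerate}
Define
\[
\mathcal S_\rho=\int_0^\tau\sum_{i:\ \rho+4\le|X_i-z|\le\rho+6}\big(1+|b_i|^2\big)\dd u .
\]
It is essential that the first term on the right of the next estimate has coefficient exactly $1$.

\begin{proposition}\label{prop:entropy}
Let $\zeta$ be admissible for the radius $\rho$. Outside an event of probability at most $Ce^{-cR}$, for all $t\le\tau$,
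\[
\int_0^tW(X)\dd u\le\int_0^t\sum_{[\rho+7]}|b_i|^2\dd u+C\big(R^{3+\delta/3}+\mathcal S_\rho\big)\log^4R .
\]
\end{proposition}

\begin{proof}
For smooth compactly supported $\phi$ on $(\RR^3)^k$, integration by parts gives
\[
\int W\phi^2=-\int\big(2\phi\,\zeta\cdot\nabla\phi+|\zeta|^2\phi^2\big)\le\int|\nabla\phi|^2 .
\]
So the symmetric Feynman--Kac semigroup $P_t=e^{t(\Delta+W)/2}$ is a contraction on $L^2((\RR^3)^k)$, for every $k$. We apply this to the particles near $\Ball(z,\rho)$, and pay a power of $R$ whenever a particle joins or leaves them.

\textit{Step 1: tracks.} Let $\varepsilon=R^{-10}$, and call $[k\varepsilon,(k+1)\varepsilon)$ step $k$. By Lemma \ref{lem:basic}(i) and (ii), up to time $\tau$, a particle that meets $\Ball(z,3R)$ during a step moves by less than $1/2$ in that step. Let $I_{-1}=\emptyset$ and
\[
I_k=\{i:|X_i(k\varepsilon)-z|\le\rho+4\}\cup\{i\in I_{k-1}:|X_i(k\varepsilon)-z|\le\rho+6\}.
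\]
A \emph{track} is a label $i$ together with a maximal run of consecutive steps $k$ for which $i\in I_k$.

Suppose that $\tau\ge(k+1)\varepsilon$. During step $k$, the particles of $I_k$ stay in $\mathcal B=\Ball(z,\rho+7)$. If $k\ge1$, all particles outside $I_k\cap I_{k-1}$ stay outside $\Ball(z,\rho+2)$. In that case $W(X)$ can be computed from the particles of $I_k\cap I_{k-1}$ alone.

Fix an integer $1\le l\le T/\varepsilon$. On $\{\tau\ge l\varepsilon\}$, let $N$ be the number of tracks in steps $0,\dots,l-1$. At most $CR^{3+\delta/3}$ of them are present in the last step. Each of the others crosses the shell $\rho+4\le|\cdot-z|\le\rho+6$. By Lemma \ref{lem:basic}(ii), a crossing either lasts at least $(\log R)^{-3}$ or has $\int|b_i|\dd u\ge1$. In both cases it contributes at least $(\log R)^{-3}$ to $\mathcal S_\rho$. Hence
\begin{equation}\label{eq:tracks}
N\lesssim R^{3+\delta/3}+\mathcal S_\rho\log^3R .
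\end{equation}
Order the tracks by their first step, breaking ties by label. Their \emph{pattern} is the resulting list of first and last steps; it does not record the labels. There are at most $l^{2N}$ patterns with $N$ tracks.

\textit{Step 2: removing the drift.} During step $k$, let $\tilde b_i(u)=b_i(u)\mathbf 1\{i\in I_k,\ u<\tau\}$. This process is bounded. Define
\[
\frac{\mathrm d\QQ}{\mathrm d\PP}=\exp\Big(-\int_0^{l\varepsilon}\tilde b\cdot\mathrm dB-\frac12\int_0^{l\varepsilon}|\tilde b|^2\dd u\Big).
\]
Under $\QQ$, the process $\tilde B=B+\int_0^\cdot\tilde b\dd u$ is a Brownian motion on $[0,l\varepsilon]$. Up to time $\tau$, each particle has the same increments as $\tilde B_i$ while it is on a track.

Fix a pattern $\pi$ with $N$ tracks. Let $\mathcal A_k$ be the event that $\tau\ge(k+1)\varepsilon$ and that the pattern agrees with $\pi$ through step $k$. Consider the measure
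\[
\mathbf 1_{\mathcal A_k}\exp\Big(\frac12\int_\varepsilon^{(k+1)\varepsilon}W(X)\dd u\Big)\dd\QQ .
\]
Let $\nu_k$ be its image under the ordered list of the positions, at time $(k+1)\varepsilon$, of the tracks present in step $k$. It is supported in a product of copies of $\mathcal B$. Let $\mathfrak m$ be $\varepsilon^{-3/2}$ times Lebesgue measure on $\mathcal B$. It dominates the restriction to $\mathcal B$ of the heat kernel at time $\varepsilon$ from any starting point. So $\nu_0$ is dominated by a product of copies of $\mathfrak m$.

For $k\ge1$, let $\nu'_{k-1}$ be the marginal of $\nu_{k-1}$ on the tracks that continue into step $k$. Let $j_k$ be the number of tracks that start at step $k$. We claim that
\begin{equation}\label{eq:nu}
\nu_k\le(\nu'_{k-1}P_\varepsilon)\otimes\mathfrak m^{\otimes j_k}.
\end{equation}
To see this, condition on $\cF_{k\varepsilon}$, and on $\mathcal A_k$ express the tracks during step $k$ through the increments of $\tilde B$. Then drop the requirement $\tau\ge(k+1)\varepsilon$, keeping only the requirement that the new tracks end the step in $\mathcal B$. The weight accumulated in step $k$ depends only on the continuing tracks, which gives $P_\varepsilon$. The new tracks are conditionally independent of these and of each other, and each is dominated by $\mathfrak m$ wherever it starts. Finally, enlarge the remaining $\cF_{k\varepsilon}$-measurable event to $\mathcal A_{k-1}$. This proves \eqref{eq:nu}.

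Integrating out one coordinate over $\mathcal B$ multiplies the $L^2$ norm of a density by at most $R^C$, and so does adjoining one factor $\mathfrak m$. The operator $P_\varepsilon$ does not increase this norm. By \eqref{eq:nu} and induction, the total mass of $\nu_{l-1}$ is at most $R^{CN}$. Summing over the patterns, we find for a large constant $C_2$ that
\[
\EE_{\QQ}\Big[\mathbf 1\{\tau\ge l\varepsilon\}\exp\Big(\frac12\int_\varepsilon^{l\varepsilon}W(X)\dd u-C_2N\log R\Big)\Big]\le2 .
\]

\textit{Step 3: return to $\PP$.} Write the last expectation under $\PP$, apply Markov's inequality, and take a union bound over $l\le TR^{10}$. Outside an event of probability $Ce^{-R/2}$, for all $l$ with $l\varepsilon\le\tau$,
\[
\int_\varepsilon^{l\varepsilon}W(X)\dd u\le\int_0^{l\varepsilon}|\tilde b|^2\dd u+2\int_0^{l\varepsilon}\tilde b\cdot\mathrm dB+2C_2N\log R+2R .
\]
The stochastic integral has quadratic variation $\lesssim D\le R^4$. So it stays below $R^{5/2}$ outside an event of probability $e^{-cR}$. By (b), the first step and an incomplete last step each change $\int W$ by at most $1$. The proposition now follows from \eqref{eq:tracks}.
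\end{proof}

\section{Proof of Theorem \ref{thm:apriori}}\label{sec:apriori}

We keep the notation of Section \ref{sec:stopped}, and show that neither threshold at $z$ is likely to be reached.

\begin{lemma}\label{lem:close}
With high probability, $\cD_z(\tau)\le D/2$ and $\Phi(X(\tau))\le E/2$.
\end{lemma}

\begin{proof}
Write $f_i=f(X_i)$. Differentiation gives $\nabla_i\Phi=-f_iv_i+J_i$, where
\[
J_i=\nabla f(X_i)\Big(1+\frac12\sum_{j\ne i}U(X_i-X_j)\Big)+\frac12\sum_{j\ne i}(f_j-f_i)\nabla U(X_i-X_j).
\]
Both $\nabla_i\Phi$ and $J_i$ vanish if $|X_i-z|\ge2R+1$. On $\Ball(X_i,1)$ we have $|\nabla f|^2\lesssim R^{-2}(f_i+R^{-2})$. Hence
\[
|J_i|^2\lesssim R^{-2}(f_i+R^{-2})\Big(1+\sum_{j\ne i:\,r_{ij}\le1}r_{ij}^{-s}\Big)^2 .
\]
We work on the event of Proposition \ref{prop:flux}. By Lemma \ref{lem:pack}(ii),
\begin{equation}\label{eq:J}
\int_0^\tau\sum_i\frac{|J_i|^2}{f_i+R^{-2}}\dd t\lesssim ER^{-s\delta}.
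\end{equation}
In particular $\int_0^\tau|\nabla\Phi|^2\dd t\lesssim D\le R^4$. The exponential martingale inequality shows that $\int_0^\tau\nabla\Phi\cdot\mathrm dB\le R^{5/2}$ with high probability. By It\^o's formula and \eqref{eq:init},
\begin{equation}\label{eq:ito}
\Phi(X(\tau))\le o(E)+\int_0^\tau\Big(\frac12\Delta\Phi+\sum_ib_i\cdot\nabla_i\Phi\Big)\dd t .
\end{equation}

\textit{Step 1: the dissipation.} Lemma \ref{lem:pack}(ii) gives $|\Delta\Phi|\lesssim\sum_{[3R]}r_i^{-s-2}$. By H\"older's inequality, Lemma \ref{lem:basic}(iii) and Proposition \ref{prop:flux},
\[
\int_0^\tau|\Delta\Phi|\dd t\lesssim E^{1-2/s}\big(ER^{2-s\delta}\big)^{2/s}=DR^{-2\delta}.
\]
Next,
\[
b_i\cdot\nabla_i\Phi=-\tfrac12f_i|v_i|^2-f_i\,g_i\cdot v_i+b_i\cdot J_i.
\]
By Lemma \ref{lem:basic}(iii) and \eqref{eq:J}, the last two terms contribute $\lesssim(DE)^{1/2}=o(D)$ to \eqref{eq:ito}. Since $\Phi\ge0$, we conclude that $\cD_z(\tau)=o(D)$.

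\textit{Step 2: a decomposition of $\nabla\Phi$.} Let $\bar\rho=\lceil2R\rceil+1$. For integers $1\le\rho\le\bar\rho$, let $\chi_\rho$ be a smooth function with values in $[0,1]$ and $|\nabla\chi_\rho|\le2$, equal to $1$ on $\Ball(z,\rho)$ and supported in $\Ball(z,\rho+1)$. Put
\[
\alpha_\rho=\varphi(\rho/R)^2-\varphi((\rho+1)/R)^2\quad(\rho<\bar\rho),\qquad \alpha_{\bar\rho}=R^{-1},\qquad w=\sum_\rho\alpha_\rho\chi_\rho .
\]
Then $0\le\alpha_\rho\lesssim R^{-1}$ and $\sum_\rho\alpha_\rho\le2$. On $\Ball(z,\bar\rho)$ we have
\begin{equation}\label{eq:w}
R^{-1}\le w\le 2,\qquad|w-f|\lesssim R^{-1},\qquad\text{and hence}\qquad f+R^{-2}\lesssim w .
\end{equation}
Define
\[
\zeta^\rho_i(y)=\frac{\chi_\rho(y_i)}{2w(y_i)}\nabla_i\Phi(y),
\]
with the value $0$ if $|y_i-z|>\bar\rho$. In this definition we replace $U$ by a $C^3$ function on $\RR^3$ that agrees with it outside $\Ball(0,R^{-1})$. By Lemma \ref{lem:basic}(i), this changes nothing near $X(t)$ for $t\le\tau$.

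The field $\zeta^\rho$ is admissible for the radius $\rho$. Property (a) holds because $U$ is supported in the unit ball. Property (b) holds because $|W|\lesssim R^2\sum_{[3R]}r_i^{-2s-2}\lesssim R^2E^{2+2/s}=o(R^{10})$. Along the trajectory, with $w_i=w(X_i)$,
\[
\sum_\rho\alpha_\rho\dv\zeta^\rho=\frac12\Delta\Phi,\qquad\sum_\rho\alpha_\rho|\zeta^\rho|^2\le\sum_{[\bar\rho]}\frac{|\nabla_i\Phi|^2}{4w_i}.
\]

\textit{Step 3: the energy.} With high probability, the conclusion of Proposition \ref{prop:entropy} holds for all the fields $\zeta^\rho$. We multiply these inequalities by $\alpha_\rho$ and add them. Each point lies in boundedly many of the shells $\rho<|\cdot-z|\le\rho+7$. Therefore
\[
\sum_\rho\alpha_\rho\sum_{[\rho+7]}|b_i|^2\le\sum_{[\bar\rho]}w_i|b_i|^2+\frac CR\sum_{[3R]}|b_i|^2,\qquad\sum_\rho\alpha_\rho\mathcal S_\rho\lesssim\frac DR .
\]
Since $D/R=ER^{4/s-1}$, we have $(R^{3+\delta/3}+D/R)\log^4R=o(E)$. Consequently,
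\[
\frac12\int_0^\tau\Delta\Phi\dd t\le o(E)+\int_0^\tau\sum_{[\bar\rho]}\Big(\frac{|\nabla_i\Phi|^2}{4w_i}+w_i|b_i|^2\Big)\dd t .
\]
Inserting this in \eqref{eq:ito} completes a square:
\[
\Phi(X(\tau))\le o(E)+\int_0^\tau\sum_{[\bar\rho]}\frac1{w_i}\Big|w_ib_i+\frac12\nabla_i\Phi\Big|^2\dd t .
\]
The large forces cancel inside the square, because
\[
w_ib_i+\tfrac12\nabla_i\Phi=w_ig_i+\tfrac12(w_i-f_i)v_i+\tfrac12J_i .
\]
By \eqref{eq:w}, \eqref{eq:J} and Lemma \ref{lem:basic}(iii), the last integral is
\[
\lesssim R^{3+\vartheta\delta}+D/R+ER^{-s\delta}=o(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Take $\kappa=a\wedge\frac1{16}$. Up to any time before the lifetime, the finite system meets the supports of only finitely many $f_z$. So if $\tau<T\wedge\tau_B$, then by continuity $\Phi_z(X(\tau))=E_z$ or $\cD_z(\tau)=D_z$ for some $z$. Lemma \ref{lem:close} gives
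\[
\PP(\tau<T)\le\PP(\tau_B<T)+C\sum_{z\in\ZZ^3}\exp\big(-(L+|z|)^{\kappa/2}\big).
\]
By \eqref{eq:tauB}, the right side tends to $0$ as $L\to\infty$, uniformly in $n$.

On $\{\tau=T\}$ the lifetime exceeds $T$. Moreover, Lemma \ref{lem:basic}(i) gives $r_i^{-1}\le R(X_i)\le L^\kappa(1+|X_i|)^a$ for all $i$ and $t\le T$. Thus $\sup_{t\le T}\|X^n(t)\|_a\le L^\kappa$ on this event, and both assertions follow.
\end{proof}

\section{Proof of Theorems \ref{thm:strong} and \ref{thm:weak}}\label{sec:final}

By Gaussian tail bounds and the Borel--Cantelli lemma, the second condition in \eqref{eq:regular} holds almost surely for some finite $\Lambda$. Let $\Lambda_n(T)$ be the least $\Lambda$ for which $(X^n_i,B_i)_{i\le n}$ is $\Lambda$-regular on $[0,T]$. By Theorem \ref{thm:apriori}, the sequence $\{\Lambda_n(T)\}_n$ is tight. We also use that a tight sequence of nonnegative random variables has an almost surely finite lower limit, by Fatou's lemma.

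\begin{proof}[Proof of Theorem \ref{thm:strong}]
(i) By Lemma \ref{lem:chain} and the tightness of $\Lambda_n(T)$, each sequence $\{X_i^n\}_n$ is Cauchy in probability, uniformly on $[0,T]$. Its limit $X_i$ is continuous and adapted to the augmented filtration of the Brownian motions.

Pass to a subsequence along which all coordinates converge almost surely, locally uniformly in time. Along it, $\liminf\Lambda_n(T)<\infty$ almost surely. So Lemma \ref{lem:closed} shows that $X$ satisfies \eqref{eq:sde}. For all $a$ and $T$, Theorem \ref{thm:apriori} gives
\[
\sup_{t\le T}\|X(t)\|_a\le\liminf_n\ \sup_{t\le T}\|X^n(t)\|_a<\infty\qquad\text{a.s.}
\]
Thus $X$ is tempered.

(ii) Almost surely, two tempered solutions are both $\Lambda$-regular on $[0,T]$ for some finite $\Lambda$. Apply Lemma \ref{lem:chain} and let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Put $X^n_i\equiv x_i$ for $i>n$. By Lemma \ref{lem:disp}, for each $i$ the supremum over $[0,T]$ of the drift of $X_i^n$ is tight. Hence the laws of $(X^n_i,B_i)_{i\in\NN}$ are tight in the countable product of path spaces.

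Take a convergent subsequence and a Skorokhod representation of it, with limit $(X,B)$. The second paragraph of the preceding proof did not use the finite range of $V$. It shows that $X$ satisfies \eqref{eq:sde} and that $\sup_{t\le T}\|X(t)\|_a<\infty$ for all $a$ and $T$.

For each $t$, the increments of the Brownian motions after time $t$ are independent of all the paths up to time $t$. This property is preserved under weak limits. So the $B_i$ are independent Brownian motions with respect to the usual augmentation of the filtration generated by $(X,B)$, and $X$ is a tempered solution.
\end{proof}

\end{document}
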